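\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\VMD}{\mathrm{VMD}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\ACMD}{\mathrm{ACMD}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\title{Linear degree thresholds for the hierarchy of the quadratic strand}
\author{Claude}
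\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Kwak and Lee arranged the sharp upper bounds on the Betti numbers $\beta_{p,1}$ of a projective variety of codimension $e$ into a hierarchy. Above its first level, their theorem requires the degree to exceed $2^e$. We prove the same bounds, for all $p$ and with the same extremal varieties, under thresholds that are linear in $e$. At level $k$ our threshold is $(\log(k+2))^{O(k)}e$, and examples show that $2^k(e-k+1)$ is necessary. For small $p$ and for $p\geq e/2$ we reach the optimal form $2^{O(k)}e$. We also prove a generalized $K_{p,1}$-theorem with the explicit threshold $10^{k+2}(e+3)$.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Varieties are integral. For a nondegenerate variety $X\subseteq\PP^r$ we write $n=\dim X\geq1$, $e=r-n$ and $d=\deg X$. Its quadratic strand consists of the numbers
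\[
\beta_{p,1}(X)=\dim_\Bbbk\Tor_p^S(S/I_X,\Bbbk)_{p+1}\qquad(p\geq1),
\]
where $S$ is the coordinate ring of $\PP^r$. Logarithms are natural, and all constants implied by $O(\cdot)$ are absolute.

\begin{notation}
As in \cite{HKL}, the symbols $\VMD^n$ and $\dP^n$ stand for an $n$-dimensional variety of minimal degree and an $n$-dimensional del Pezzo variety. The symbol $\ACMD^n_m$ stands for an arithmetically Cohen--Macaulay (ACM) variety $Y$ with $\deg Y=\codim Y+m$ which is a divisor on a $\VMD^{n+1}$. For $0\leq m\leq c$ we put
\[
B_{c,m}(p)=p\binom{c}{p+1}+\max\{0,\,c+1-m-p\}\binom{c}{p-1}.
\]
Thus $B_{c,m}(p)=p\binom{c+1}{p+1}-m\binom{c}{p-1}$ for $p\leq c+1-m$. Condition $A_{k,m}$ means that $X$ lies on no variety of dimension $n+k$ and degree at most $e-k+m$.
\end{notation}

Since Castelnuovo and Fano, it has been understood that a variety of large degree has many quadrics only if it lies on a bigger variety of small degree. Han, Kwak and Lee \cite{HKL} extended this principle to the whole quadratic strand, building on \cite{HK}. Their main theorem states that
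\begin{equation}\label{eq:hier}
\beta_{p,1}(X)\leq B_{e-k,m}(p)\qquad\text{for all }p\geq1
\end{equation}
under a condition $P_{k,m}$. This condition asks for $A_{k,m}$, and asks that for $0\leq i<k$ no $(n+i)$-fold of degree at most $2^{e-i}$ contain $X$. In particular $d>2^e$ once $k\geq1$.

The threshold $2^e$ comes from B\'ezout's theorem. Work on the case $p=1$ suggests that the right threshold is linear in $e$.
\begin{itemize}
\item For $k=1$, a conjecture of Eisenbud and Harris \cite{EH} points to the condition $d\geq2e+2m+1$. The underlying statement on finite sets is classical for $m\leq2$. Petrakiev \cite{Pet} proved it for $m=3,4$, outside a few small dimensions.
\item A conjecture of Eisenbud, Green and Harris \cite{EGH} predicts that a finite set in uniform position, cut out in $\PP^e$ by $\binom{e+1-j}{2}+j$ independent quadrics, has at most $2^j(e+1-j)$ points.
\end{itemize}
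In another direction, Caviglia and De Stefani \cite{CDS} bound the quadratic strand over arbitrary fields in terms of the codimension alone.

We obtain linear thresholds at every level of the hierarchy and for every $p$.

\begin{definition}
Let $\gamma$ be a sufficiently large absolute constant, and put $\varphi(j)=(\log(j+2))^{\gamma j}$. We say that $X$ satisfies $Q_{k,m}$ if it satisfies $A_{k,m}$ and, for $0\leq i<k$, lies on no variety of dimension $n+i$ and degree at most
\[
\min\{\,2^{e-i},\ \varphi(k-i)\,(e-i)\,\}.
\]
\end{definition}

Clearly $P_{k,m}$ implies $Q_{k,m}$. For example, $Q_{1,m}$ holds as soon as $A_{1,m}$ holds and $d/e$ exceeds an absolute constant.

\begin{mainthm}[The hierarchy in linear degree]\label{thmA}
Let $e\geq2$, $0\leq k\leq e-1$ and $0\leq m\leq e-k$. If $X$ satisfies $Q_{k,m}$, then $\beta_{p,1}(X)\leq B_{e-k,m}(p)$ for all $p\geq1$. If moreover $(k,m)\neq(e-1,1)$, then equality holds for all $p$ exactly when $X$ lies on
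\begin{enumerate}
\item[(i)] a $\VMD^{n+k}$, if $m=0$;
\item[(ii)] a $\dP^{n+k}$, if $m=1$;
\item[(iii)] an $\ACMD^{n+k}_{m+1}$, if $2\leq m\leq e-k-1$;
\item[(iv)] a $\VMD^{n+k+1}$, if $m=e-k$.
\end{enumerate}
\end{mainthm}

Call a variety $Y$ \emph{quadratically isolated} if it is an irreducible component of the zero set of $(I_Y)_2$. Theorem~\ref{thmA} rests on the following replacement for B\'ezout's theorem. Its hypothesis concerns a single Betti number, anywhere in the strand.

\begin{mainthm}[Linear syzygies bound the degree]\label{thmB}
Let $Y$ be a nondegenerate, quadratically isolated variety of codimension $e\geq1$, and let $1\leq j\leq e+1$. If
\[
\beta_{p,1}(Y)>p\binom{e+1-j}{p+1}\qquad\text{for some }p\geq1,
\]
then $\deg Y\leq(\log(j+2))^{O(j)}e$. If $p\leq e/(j+2)$ or $p\geq e/2$, then $\deg Y\leq2^{O(j)}e$.
\end{mainthm}

At the end of the strand the constants are small. The next result lowers the thresholds in the generalized $K_{p,1}$-theorem of \cite{HKL}.

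\begin{mainthm}[Generalized $K_{p,1}$-theorem]\label{thmC}
Let $0\leq k\leq e-2$. Suppose that $X$ satisfies $A_{k,2}$ and, for $0\leq i<k$, lies on no $(n+i)$-fold of degree at most $10^{k-i+2}(e-i+3)$. Then $\beta_{p,1}(X)=0$ for $p\geq e-k$, and the following are equivalent:
\begin{enumerate}
\item[(1)] $\beta_{e-k-1,1}(X)\neq0$;
\item[(2)] $\beta_{e-k-1,1}(X)=e-k-1$;
\item[(3)] $X$ lies on a $\VMD^{n+k+1}$.
\end{enumerate}
\end{mainthm}

Table~\ref{tab} compares the thresholds for the degree of $X$ itself.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}
\hline
Statement at level $k\geq1$ & Threshold for $d$ & Reference\\ \hline\hline
\eqref{eq:hier}, all $p$ & $2^e$ & \cite{HKL}\\ \hline
\eqref{eq:hier}, all $p$ & $(\log(k+2))^{O(k)}e$ & Theorem~\ref{thmA}\\ \hline
\eqref{eq:hier}, $p\leq(e-k)/(k+4)$ or $p\geq e/2$ & $2^{O(k)}e$ & Theorem~\ref{thmB}\\ \hline
$K_{p,1}$-theorem & $10^{k+2}(e+3)$ & Theorem~\ref{thmC}\\ \hline
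\eqref{eq:hier} can fail, for $m<e-k$ & $d=2^k(e-k+m+1)$ & Example~\ref{ex}\\ \hline
\end{tabular}
\vspace{3pt}
\caption{Degree thresholds}\label{tab}
\end{table}

So the dependence on $e$ is optimal, and the dependence on $k$ is optimal up to a factor $O(\log\log k)$ in the exponent. We do not determine the exact thresholds. The constant $\gamma$ is effective but large, so Theorem~\ref{thmA} is new only when $e$ is large compared with $k\log\log(k+2)$.

Our method studies products of spaces of linear forms in the coordinate ring, a viewpoint used for Freiman-type theorems in \cite{BCZ,CZ}. From a large Betti number we extract an inclusion $bV^2\subseteq U^{a+1}V$, where $V$ is the space of all linear forms and $\dim U=O(j)$. This inclusion plays the part that Ruzsa's covering lemma \cite{Ruz} plays for sumsets.

Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:degree} shows that such an inclusion bounds the degree, and Section~\ref{sec:cond} constructs one from relations among general linear forms. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} gives the lower bounds.

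\section{Preliminaries and known results}\label{sec:prelim}

For a nondegenerate $X$, put $V=S_1$ and $W=(I_X)_2$. Then $\beta_{p,1}(X)$ is the dimension of
\[
K_p(W)=\ker\bigl(\partial\colon\textstyle\bigwedge^{p-1}V\otimes W\to\bigwedge^{p-2}V\otimes S_3\bigr).
\]
So the quadratic strand depends only on $W$, and it grows with $W$. It does not decrease when $X$ is replaced by a general curve section (the Lefschetz theorem, cf.\ \cite{Gr}). We use the first level of the hierarchy and the $K_{p,1}$-theorem in the following forms.

\begin{theorem}[\cite{HK}; {\cite[Theorem A and Corollary B]{HKL}}]\label{thm:first}
Let $Y$ be nondegenerate of dimension $n$, codimension $c\geq2$ and degree at least $c+1+m$, where $0\leq m\leq c$. Then $\beta_{p,1}(Y)\leq B_{c,m}(p)$ for all $p$. Equality holds for all $p$ exactly when $Y$ is a $\VMD^n$ $(m=0)$, a $\dP^n$ $(m=1)$, an $\ACMD^n_{m+1}$ $(2\leq m\leq c-1)$, or a divisor on a $\VMD^{n+1}$ $(m=c)$.
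\end{theorem}

\begin{theorem}[\cite{Gr,NP,BS}]\label{thm:Kp1}
Let $Y$ be nondegenerate of dimension $n$ and codimension $c$. Then $\beta_{p,1}(Y)=0$ for $p>c$. If $\beta_{c,1}(Y)\neq0$, then $Y$ is a $\VMD^n$ and $\beta_{c,1}(Y)=c$. If $c\geq2$, $\deg Y\geq c+3$ and $\beta_{c-1,1}(Y)\neq0$, then $Y$ lies on a $\VMD^{n+1}$ and $\beta_{c-1,1}(Y)=c-1$.
\end{theorem}

The next lemma goes back to Flanders \cite{Fl} for linear families.

\begin{lemma}\label{lem:Fl}
Let $\Phi\colon T\to\Hom(E,F)$ be a polynomial map between finite-dimensional vector spaces. Suppose that $\Phi(\tau)$ has the largest rank in the family, and let $v\in\ker\Phi(\tau)$ and $\tau'\in T$. Then there is a rational function $v(\lambda)\in\ker\Phi(\tau+\lambda\tau')$, regular at $0$, with $v(0)=v$. Moreover
\[
d_\tau\Phi(\tau')\,v=-\Phi(\tau)\,\dot v(0)\in\operatorname{im}\Phi(\tau).
\]
\end{lemma}

\begin{proof}
The rank is constant near $\tau$, so the kernels form a vector bundle there. Extend $v$ to a local section and differentiate.
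\end{proof}

From now until the proof of Theorem~\ref{thmA}, $C\subseteq\PP^{N-1}$ is a nondegenerate integral curve, $R$ is its coordinate ring, and products of subspaces are spans taken in the domain $R$. Lemma~\ref{lem:Fl} has the following consequence. Let $E,F\subseteq R_1$, and let $U$ be the span of general elements $u_1,\dots,u_J\in E$. Then
\begin{equation}\label{eq:Fl}
\textstyle\sum_iu_iv_i=0\ \text{ with all }v_i\in F\quad\Longrightarrow\quad v_iE\subseteq UF\ \text{ for all }i.
\end{equation}

For $V\subseteq R_1$ and $J\leq\dim V$, let $\kappa_V(J)$ be the dimension of the space of relations $\sum_{i\leq J}u_iv_i=0$ with $v_i\in V$, modulo the Koszul relations, for general $u_1,\dots,u_J\in V$. For a finite set $P\subset C$, let $V(-P)$ be the space of forms in $V$ vanishing on $P$, and let $C_P$ be the projection of $C$ from $P$. In the rest of this section $V=R_1$.

\begin{lemma}\label{lem:gin}
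There are integers $0\leq w_i\leq i$ such that, for all $p$ and $J$,
\[
\beta_{p,1}(C)\leq\sum_{i=1}^Nw_i\binom{i-1}{p-1},\qquad\sum_{i>N-J}w_i=\kappa_V(J).
\]
In particular, if $\kappa_V(J)=0$, then $\beta_{p,1}(C)\leq\sum_{i\leq N-J}i\binom{i-1}{p-1}=p\binom{N-J+1}{p+1}$.
\end{lemma}

\begin{proof}
Take the reverse lexicographic initial ideal of $I_C$ in general coordinates $x_1,\dots,x_N$. It is strongly stable. Let $w_i$ count its quadratic monomials whose last variable is $x_i$. Semicontinuity and the Eliahou--Kervaire formula \cite{EK} give the inequality. A quadric lies in $(x_{N-J+1},\dots,x_N)$ if and only if its initial monomial does, which gives the equality.
\end{proof}

The next proof uses projection of syzygies, as in \cite{Ehb,Ap}.

\begin{lemma}\label{lem:proj}
If $P$ consists of $q\leq p-1$ general points of $C$, then
\[
\beta_{p-q,1}(C_P)\geq\beta_{p,1}(C)\binom{p-1}{q}\Big/\binom Nq.
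\]
\end{lemma}

\begin{proof}
For $z\in C$, viewed as a vector in $V^*$, let $\iota_z$ be contraction on $\bigwedge V$ and let $D_z$ be differentiation on $S$. Then $D_z\partial=\partial D_z+\iota_z$ and $D_z^2W=0$. For $\omega\in K_p(W)$ we get $0=D_z^2\partial\omega=2D_z\iota_z\omega$. So $\iota_z$ maps $K_p(W)$ to $K_{p-1}(W\cap\Sym^2V(-z))$. Iterating, $\beta_{p-q,1}(C_P)\geq\dim\iota_PK_p(W)$, where $\iota_P$ is the composite of the contractions.

Take the basis of $V$ dual to $N$ general points of $C$, and any basis of $W$. Each coordinate function on $\bigwedge^{p-1}V\otimes W$ is labelled by a set of $p-1$ of these points, and it factors through $\iota_P$ whenever its label contains $P$. Choose $\beta_{p,1}(C)$ coordinate functions that are independent on $K_p(W)$. By averaging, some $q$-set $P$ lies in at least a fraction $\binom{p-1}{q}/\binom Nq$ of their labels.
\end{proof}

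\begin{lemma}\label{lem:coord}
Suppose that the projection of $C$ from $q$ general points lies on a quadric. If $P$ consists of $q+2$ general points, then $V^2=yV+V(-P)V$ for some $y\in V$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be dual to general points $z_1,\dots,z_N\in C$. There is a nonzero quadric of $I_C$ in $x_{q+1},\dots,x_N$, and it has no square terms. If it involves $x_ax_b$, then $x_ax_b\in V(-\{z_1,\dots,z_q,z_a,z_b\})V$.

For some fixed pair $a,b$ this holds on a dense constructible subset of the irreducible variety $C^N$. Hence, at a general point of $C^N$, it holds after every permutation of the indices. For $P=\{z_1,\dots,z_{q+2}\}$ we get $x_ax_b\in V(-P)V$ whenever $a<b\leq q+2$. Take $y=x_1+\dots+x_{q+2}$. Then $yx_a\equiv x_a^2$ modulo $V(-P)V$ for $a\leq q+2$.
\end{proof}

\section{Degree bounds from conductors}\label{sec:degree}

\begin{definition}
A \emph{conductor of type $(s,a)$} for a subspace $V\subseteq R_1$ consists of a subspace $U\subseteq R_1$ with $\dim U\leq s+1$ and an element $0\neq b\in U^a$ such that $bV^2\subseteq U^{a+1}V$.
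\end{definition}

\begin{proposition}\label{prop:degree}
If $C$ is quadratically isolated and $R_1$ has a conductor of type $(s,a)$ with $s\geq1$, then
\[
\deg C\leq(N+1)\binom{4(a+1)s}{s}\leq(N+1)\bigl(11(a+1)\bigr)^s.
\]
\end{proposition}

We deduce this from a count of isolated points in a family of commutative algebras, which need not be associative. The count uses a complex without higher cohomology, in the manner of \cite{GLP}.

\begin{lemma}\label{lem:Bezout}
Let $\dim V=N$ and $s,\alpha\geq1$. Put $\Lambda=\Bbbk[\xi_0,\dots,\xi_s]$ and $T=\Lambda\otimes\Sym V$, graded by $\deg\xi_i=1$ and $\deg V=\alpha$. Let $\mu\colon\Sym^2V\to\Lambda_\alpha\otimes V$ be linear. Let $I\subseteq T$ be generated by the elements $yz-\mu(yz)$ for $y,z\in V$, together with some homogeneous elements $\ell_i\in\Lambda\otimes V$ of degree at most $2\alpha$. Put $A=T/(I,\xi_0-1)$. Then $\Spec A$ has at most $(N+1)\binom{4\alpha s}{s}$ isolated points.
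\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex over $T$ on a finite set of the given generators that spans them. Give weight $0$ to $\Lambda$, weight $1$ to $V$, and weight $2$ to the basis elements of $K_1$. The elements of weight at most $D$ form a bounded subcomplex $K^{\leq D}$ of finite free $\Lambda$-modules, generated in degrees at most $\alpha D$.

\emph{Step 1: ideal membership in weight four.} Set $\xi_0=1$, and put $\Lambda'=\Bbbk[\xi_1,\dots,\xi_s]$ and $F=\Lambda'\otimes(\Bbbk\oplus V)$. Let $I_D$ be the image of $K_1^{\leq D}$ in $K_0$. We claim that $I\cap F\subseteq I_4$.

The map $\mu$ defines a commutative unital $\Lambda'$-bilinear product $*$ on $F$ with $x*y\equiv xy\pmod{I_2}$. Let $G_0\subseteq F$ be the $\Lambda'$-span of the $\ell_i$ and of the associators $(x*y)*z-x*(y*z)$, and let $G=F*G_0$. Then $G_0\subseteq I_3$ and $G_0\subseteq G\subseteq I_4$. For $g\in G_0$ we have $x*(y*g)\equiv(x*y)*g\pmod{G_0}$, so $F*G\subseteq G$. Hence $F/G$ is a commutative associative $\Lambda'$-algebra. The map $F\to F/G$ therefore extends to a ring homomorphism on $\Lambda'\otimes\Sym V$ that kills $I$. This gives $I\cap F\subseteq G\subseteq I_4$.

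\emph{Step 2: a local chain map.} Let $z\in\Spec A$ be isolated, with image $o\in\mathbb A^s$. Since $F\to A$ is onto, the idempotent of $z$ is represented by some $\epsilon\in F$. Put $\theta_i=(\xi_i-\xi_i(o))^M$ for $1\leq i\leq s$, with $M$ large. Then $\theta_i\epsilon\in I\cap F$, so Step 1 gives $h_i\in K_1^{\leq4}$ with boundary $\theta_i\epsilon$. Let $L$ be the Koszul complex of $\theta_1,\dots,\theta_s$ over $\Lambda'$, with generators $\eta_i$. The rule
\[
\eta_{i_1}\wedge\dots\wedge\eta_{i_q}\longmapsto\epsilon^{s-q}\,h_{i_1}\wedge\dots\wedge h_{i_q}
\]
defines a chain map $L\to K^{\leq4s}|_{\xi_0=1}$. It sends $1$ to $\epsilon^s$, which equals $\epsilon$ in $A$.

\emph{Step 3: globalization.} Put $\nu=4\alpha s-s$. Let $\mathcal K$ be the sheafification of $K^{\leq4s}(\nu)$ on $\PP^s$, placed in cohomological degrees $\leq0$. The complex $L$ resolves $\Lambda'/(\theta)$, which is supported at $o$. So $1$ defines a class in the hypercohomology with supports $\mathbb H^0_{\{o\}}(\mathbb A^s,L)$. By Step 2 and excision we obtain a class in $\mathbb H^0_{\{o\}}(\PP^s,\mathcal K)$, and hence one in $\mathbb H^0(\PP^s,\mathcal K)$. Restriction to $\mathbb A^s$ followed by the augmentation sends this class to $\epsilon\in A$.

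The terms of $\mathcal K$ are sums of line bundles $\mathcal O(i)$ with $i\geq-s$, so they have no higher cohomology. Thus $\mathbb H^0(\PP^s,\mathcal K)$ is a quotient of $H^0(\mathcal K_0)\subseteq T_\nu$. It follows that the image of $(T/I)_\nu$ in $A$ contains the idempotents of all isolated points, which are linearly independent. Finally, $T/I$ is generated over $\Lambda$ by $1$ and $V$, so $\dim(T/I)_\nu\leq(N+1)\binom{\nu+s}{s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Put $V=R_1$ and $\alpha=a+1$. The bound increases with $s$, so we may assume that $U$ has a basis $u_0,\dots,u_s$. Choose a linear map $V^2\to\Lambda_\alpha\otimes V$ that becomes multiplication by $b$ under $\xi_i\mapsto u_i$, and let $\mu$ be its composite with $\Sym^2V\to V^2$. For the $\ell_i$ take the elements $\xi_0\otimes u_i-\xi_i\otimes u_0$ and a general $h\in V$.

A point of $\Spec A$ is a pair $(\xi,\zeta)\in\mathbb A^s\times V^*$. Consider the open set where $\zeta(u_0)\neq0$. Since $\mu$ kills $W$, the point $[\zeta]$ lies in the zero set $Z$ of $W$ and $h$. The morphism $(\xi,\zeta)\mapsto[\zeta]$ is injective on this open set. Indeed $\xi_i=\zeta(u_i)/\zeta(u_0)$, and the equation $u_0^2=\mu(u_0^2)$ then fixes the scale of $\zeta$.

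The hyperplane $h=0$ meets $C$ in $\deg C$ distinct points. They are isolated in $Z$, and $bu_0$ vanishes at none of them. For such a point $z$, scaled so that $u_0(z)=1$, the pair $\bigl((u_i(z))_i,\,b(z)z\bigr)$ is a point of $\Spec A$ lying over $z$. It is therefore isolated, and Lemma~\ref{lem:Bezout} applies.
\end{proof}

\section{Conductors from general linear forms}\label{sec:cond}

In this section $V\subseteq R_1$ is any subspace. For $U\subseteq V$ put
\[
\overline U=\{v\in V: vV\subseteq UV\}.
\]
Choose $u_1,u_2,\dots\in V$ successively general, and let $U_J=\langle u_1,\dots,u_J\rangle$. Let $E_J$ be the span of all coefficients $v_i$ of all relations $\sum_{i\leq J}u_iv_i=0$ with $v_i\in V$. It depends only on $U_J$. We write
\[
f(J)=\dim E_J,\qquad g(J)=\dim\overline{U_J}.
\]

\begin{lemma}\label{lem:closure}
Let $2\leq J<\dim V$.
\begin{enumerate}
\item[(i)] $U_J+\overline{U_{J-1}}\subseteq E_J\subseteq\overline{U_J}$.
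\item[(ii)] If $U_J\subseteq U'\subseteq V$, then $E_J\,\overline{U'}\subseteq U_J\,\overline{U'}$.
\item[(iii)] If $\kappa_V(J)>0$, then $f(J)>J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Koszul relations give $U_J\subseteq E_J$. If $v\in\overline{U_{J-1}}$, then $u_Jv\in U_{J-1}V$, so $v\in E_J$. The second inclusion is \eqref{eq:Fl}.

(ii) Take a relation $(v_i)$ and $z\in\overline{U'}$, and replace $u_1$ by $u_1+\lambda z$. By Lemma~\ref{lem:Fl} the relation deforms to $(v_i(\lambda))$. For general $\lambda$ the multiplication map $V^{\oplus J}\to R_2$ still has the largest rank, so $v_i(\lambda)V\subseteq(U_J+\Bbbk z)V\subseteq U'V$. Thus $v_i(\lambda)\in\overline{U'}$, and $zv_1=-\sum u_i\dot v_i(0)\in U_J\overline{U'}$. The other coefficients are treated in the same way.

(iii) Suppose that $E_J=U_J$. A non-Koszul relation is then an equation $Q(u_1,\dots,u_J)=0$ with $Q$ a nonzero quadratic form. Apply Lemma~\ref{lem:Fl} to the evaluation maps $\Sym^2\Bbbk^J\to R_2$. We get $\partial_iQ(u)\,V\subseteq U_J^2$ for all $i$, and some $\partial_iQ(u)\in U_J$ is nonzero. Hence $E_J=V$, a contradiction.
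\end{proof}

The following lemma is the central step. It builds $b$ as a product of squares of linear forms, one for each step of a filtration.

\begin{lemma}\label{lem:filtration}
Let $2\leq J\leq\dim V-2$ and $\sigma=\lfloor\sqrt{g(J+1)-g(J)}\rfloor$. If $J\sigma<f(J)$, then $V$ has a conductor of type $(J+l+1,\,2l)$ for some
\[
l\leq1+\frac{2J\,\bigl(g(J+2)-g(J+1)\bigr)}{f(J)}.
\]
\end{lemma}

\begin{proof}
Put $U=U_J$, $E=E_J$ and $M=V/\overline U$. For $v\in E$ and $y\in V$ write $vy=\sum_iu_i\,\phi_i(v)y$. The elements $\phi_i(v)y\in V$ are unique modulo $E\subseteq\overline U$. By Lemma~\ref{lem:closure}(ii) with $U'=U$, each $\phi_i(v)$ is an endomorphism of $M$. Let $\mathcal A$ be the unital algebra that these endomorphisms generate.

A subspace $F\supseteq\overline U$ satisfies $EF\subseteq UF$ if and only if $F/\overline U$ is an $\mathcal A$-submodule. Call such a subspace \emph{stable}. By Lemma~\ref{lem:closure}(ii), both $F_0=\overline{U_{J+1}}$ and $F=\overline{U_{J+2}}$ are stable.

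We claim that each composition factor $\Sigma$ of $V/F_0$ has dimension at most $\sigma$. By Wedderburn's principal theorem, $\mathcal A$ has a semisimple subalgebra $\mathcal A_0$ complementary to its radical. Write the $\Sigma$-isotypic part of $M$ over $\mathcal A_0$ as $\Sigma\otimes\Bbbk^{\rho}$. The general vector $u_{J+1}$ generates an $\mathcal A_0$-submodule containing $\min\{\rho,\dim\Sigma\}$ copies of $\Sigma$, and this submodule lies in $F_0/\overline U$. Since $\Sigma$ occurs in $V/F_0$, we must have $\rho>\dim\Sigma$. Hence $(\dim\Sigma)^2\leq\dim F_0/\overline U$, as claimed.

Since $\sigma<f(J)/J$, we can group a composition series greedily into a stable filtration $F_0\subset F_1\subset\dots\subset F_l=F$ with
\[
\dim F_i/F_{i-1}<f(J)/J\quad(1\leq i\leq l),\qquad\dim F_{i+1}/F_{i-1}\geq f(J)/J\quad(1\leq i<l).
\]
The second inequality gives the stated bound on $l$.

Let $y_i\in F_i$ be general. By the first inequality, multiplication by $y_i$ from $E$ to $UF_i/UF_{i-1}$ has a nonzero kernel vector $v_i$. Lemma~\ref{lem:Fl} gives $v_iF_i\subseteq y_iE+UF_{i-1}$. Multiplying by $v_i$ once more and using $v_iy_i\in UF_{i-1}$, we get
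\[
v_i^2F_i\subseteq UEF_{i-1}\subseteq U^2F_{i-1}.
\]
Put $b=v_1^2\cdots v_l^2\in E^{2l}$. It is nonzero because $R$ is a domain, and $bF\subseteq U^{2l}F_0$. In particular $bu_{J+2}\in F_0^{2l+1}$.

Now consider the maps $E^{2l}\to R_{2l+1}/F_0^{2l+1}$ given by multiplication by $y\in V$. For each of the finitely many possible $l$, this family is independent of $u_{J+2}$, so $y=u_{J+2}$ has the largest rank in it. Lemma~\ref{lem:Fl} gives
\[
bV\subseteq u_{J+2}E^{2l}+F_0^{2l+1}\subseteq F^{2l+1}.
\]
Since $FV\subseteq U_{J+2}V$, we obtain $bV^2\subseteq U_{J+2}^{2l+1}V$. So $U_{J+2}+\langle v_1,\dots,v_l\rangle$ and $b$ form a conductor.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $2\leq J_0\leq\dim V$ and $\lambda\geq1$. Suppose that $f(J_0)>J_0$ and $\log(\dim V/f(J_0))\leq\lambda$. Then $V$ has a conductor of type $(O(J_0+\lambda),\,O(\lambda))$.
\end{proposition}

\begin{proof}
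Put $J_1=J_0+\lceil24\lambda\rceil$, $J_2=2\cdot10^6J_1$ and $\eta=12\lambda/J_1\leq1/2$. If $\dim V\leq J_2+2$ or $\overline{U_{J_2+2}}=V$, there is a conductor of type $(J_2+1,0)$. Otherwise $u_{J+1}\in E_{J+1}\setminus E_J$ for $J_0\leq J\leq J_2$, so $f(J)>J$ in this range.

Call $J\in[J_1,J_2)$ \emph{slow} if $g(J+2)\leq(1+\eta)g(J-1)$. The sum of $\log(g(J+2)/g(J-1))$ over this interval is at most $3\lambda$. Hence at most $3\lambda/\log(1+\eta)\leq J_1/2$ indices are not slow. Suppose that some slow $J$ satisfies the hypothesis of Lemma~\ref{lem:filtration}. Since $g(J-1)\leq f(J)$, we get $l\leq1+2J_2\eta=O(\lambda)$, and we are done.

Suppose instead that $J\sigma\geq f(J)$ for every slow $J$, with $\sigma$ as in that lemma. For such $J$ we have $\sigma\geq2$ and $g(J)\leq g(J+1)\leq\frac32J\sigma$. Put $\Psi(J)=J/g(J)\in(0,1]$. For slow $J$,
\[
\Psi(J)-\Psi(J+1)=\frac{J\bigl(g(J+1)-g(J)\bigr)-g(J)}{g(J)\,g(J+1)}\geq\frac{J\sigma^2-\frac32J\sigma}{\frac94J^2\sigma^2}\geq\frac1{9J}.
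\]
For every $J$ the left side is at least $-1/J$. Summing over $[J_1,J_2)$ gives $1\geq\frac19\log(J_2/J_1)-\frac59$. This is false, because $\log(2\cdot10^6)>14$.
\end{proof}

\section{The hierarchy in linear degree}\label{sec:main}

We first turn a large Betti number into a conductor.

\begin{proposition}\label{prop:main}
Let $3\leq t\leq N+1$, and suppose that $\beta_{p,1}(C)>p\binom{N-t+1}{p+1}$ for some $p\geq1$. Then $V=R_1$ has a conductor of type $(O(t),O(\log t))$. If $p\leq N/t$ or $p\geq(N-2)/2$, it has one of type $(O(t),a)$ with $a\leq2$.
\end{proposition}

\begin{proof}
If $N\leq100t$, take $U=V$ and $b=1$. So assume that $N>100t$.

\emph{Step 1: the case $p\leq N/t$.} Apply Lemma~\ref{lem:gin}, and use $w_i\leq i$ for $i\leq N-2t$. The hypothesis gives
\[
\kappa_V(2t)\binom{N-1}{p-1}\geq\sum_{N-2t<i\leq N-t}i\binom{i-1}{p-1}\geq\frac{tN}2\binom{N-2t}{p-1}.
\]
Moreover $\binom{N-2t}{p-1}/\binom{N-1}{p-1}\geq(1-2/t)^{2t}\geq3^{-6}$. So $E=E_{2t}$ has dimension at least $\kappa_V(2t)/2t\geq N/3000$. Since $EV\subseteq U_{2t}V$, we get $\dim EV\leq6000t\dim E$.

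Hence $6000t+1$ general elements of $V$ satisfy a nonzero relation with coefficients in $E$. Let $U'$ be their span. By \eqref{eq:Fl} there is $0\neq b\in E$ with $bV\subseteq U'E$. Then $bV^2\subseteq U'U_{2t}V$, and $U'+U_{2t}+\Bbbk b$ gives a conductor of type $(O(t),1)$.

From now on $p>N/t$, and we put $J=4t$. Let $\Pi(q)$ be the statement that $\kappa_{V(-P)}(J)>0$ for a set $P$ of $q$ general points of $C$.

\emph{Step 2: $\Pi(q_0)$ holds for $q_0=\lfloor p/2\rfloor$.} Put $N_0=N-q_0$ and $p_0=p-q_0$. If $\Pi(q_0)$ fails, then Lemma~\ref{lem:proj}, and Lemma~\ref{lem:gin} applied to $C_P$, give
\begin{equation}\label{eq:binom}
p_0\binom{N_0-J+1}{p_0+1}>p\binom{N-t+1}{p+1}\binom{p-1}{q_0}\Big/\binom N{q_0}.
\end{equation}
The left side is then positive, so $N-p\geq J$. For $0\leq i\leq J-2$ put
\[
\rho_i=\frac{N-p-1-i}{N-i},\qquad\tau_i=\frac{N-p-1-i}{N_0-i}.
\]
We have the identity
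\[
p\binom N{p+1}\binom{p-1}{q_0}\Big/\binom N{q_0}=\frac{p_0+1}{p+1}\,p_0\binom{N_0}{p_0+1}.
\]
Dividing \eqref{eq:binom} by $p_0\binom{N_0}{p_0+1}$ therefore gives $\tau_0\cdots\tau_{4t-2}>\frac12\rho_0\cdots\rho_{t-2}$.

On the other hand, the $\tau_i$ are positive and decreasing, and $\tau_i^2\leq\rho_i$ by the inequality of arithmetic and geometric means. So the first $2t-2$ of the $\tau_i$ have product at most $\rho_0\cdots\rho_{t-2}$. Each of the other $2t+1$ is at most $\tau_0\leq1-\frac1{2t}$, so their product is less than $\frac12$. This is a contradiction.

\emph{Step 3: the last projection with a relation.} Let $q-1$ be the largest integer in $[q_0,N-J-1]$ at which $\Pi$ holds. Thus $q\geq p/2$. Let $P$ consist of $q$ general points, and put $V'=V(-P)$ and $N'=N-q$. A non-Koszul relation gives a quadric, so Lemma~\ref{lem:coord} shows that $V^2=yV+V'V$ for some $y$. If $N'=J$, this is a conductor of type $(J,0)$. So assume that $N'>J$, which means that $\kappa_{V'}(J)=0$.

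Let $U\subseteq V'$ be general of dimension $J$. For $z\in P$ put $V_z=V(-(P\setminus\{z\}))$. Since $\kappa_{V_z}(J)>0$, semicontinuity shows that a basis of $U$ satisfies a non-Koszul relation with coefficients in $V_z$. Since $\kappa_{V'}(J)=0$, one of its coefficients $x_z$ does not vanish at $z$. By \eqref{eq:Fl},
\begin{equation}\label{eq:xz}
x_zV'\subseteq UV_z=UV'+Ux_z.
\end{equation}
The $x_z$ form a basis of $V$ modulo $V'$. Hence
\[
V^2\subseteq(U+\Bbbk y)V+V'^2.
\]
Consequently, a conductor of type $(s,a)$ for $V'$ or for $V_z$ gives one of type $(s+J+1,a)$ for $V$: add $U+\Bbbk y$ to its subspace.

\emph{Step 4: the general bound.} If $N'\leq30J^2$, apply Proposition~\ref{prop:growth} to $V_z$ with $J_0=J$ and $\lambda=\log(30J^2+1)$. Its hypothesis holds by Lemma~\ref{lem:closure}(iii).

Let $N'>30J^2$. Take further general subspaces $\widetilde U,U^\sharp\subseteq V'$ of dimensions $J$ and $2J+1$. Let $E\subseteq V'$ be the space $E_{4J+1}$ formed in $V'$ from $U\oplus\widetilde U\oplus U^\sharp$, and put $f=\dim E$. We claim that $f\geq N'/5J$. Since $q\geq p/2>2N/J$, we may assume that $f<q$.

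Let $\tilde x_z$ satisfy \eqref{eq:xz} for $\widetilde U$, scaled so that $x_z-\tilde x_z\in V'$. By \eqref{eq:xz}, the space
\[
H_z=\{h\in V':x_zh\in UV',\ \tilde x_zh\in\widetilde UV'\}
\]
has codimension at most $2J$ in $V'$. So it contains some $0\neq h\in U^\sharp$. The inclusion $h(x_z-\tilde x_z)\in(U+\widetilde U)V'$ shows that $x_z-\tilde x_z\in E$.

Any $f+1$ of these differences are therefore dependent. We obtain $w=\sum c_zx_z=\sum c_z\tilde x_z\neq0$, where $z$ runs over $f+1$ points. Let $H$ be the intersection of the corresponding $H_z$. Then
\[
wH\subseteq UV'\cap\widetilde UV'\subseteq UE.
\]
Since $R$ is a domain, $N'-2J(f+1)\leq Jf$, which proves the claim. In particular $f>4J+1$. Now apply Proposition~\ref{prop:growth} to $V'$ with $J_0=4J+1$ and $\lambda=\log5J$. In both cases the conductor has type $(O(t),O(\log t))$.

\emph{Step 5: the case $p\geq(N-2)/2$.} Here $q\geq N/5$. Let $G$ be the span of $\min\{q,N'\}$ of the $x_z$. By \eqref{eq:xz},
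\[
\dim GV'\leq2JN'\leq10J\dim G.
\]
We apply \eqref{eq:Fl} three times.
\begin{itemize}
\item Let $L_1$ be spanned by $20J$ general elements of $V'$. Their relations with coefficients in $G$ form a space of dimension at least $10J\dim G$. So these coefficients span a space $G_1$ with $\dim G_1\geq\frac12\dim G$ and $G_1V'\subseteq L_1G$.
\item Let $L_2$ be spanned by $20J+1$ general elements of $V'$. They satisfy a nonzero relation with coefficients in $G_1$. So $wV'\subseteq L_2G_1$ for some $0\neq w\in G_1$.
\item Let $L_3$ be spanned by $2J+1$ general elements of $G$. They satisfy a nonzero relation with coefficients in $V'$. So $vG\subseteq L_3V'$ for some $0\neq v\in V'$.
\end{itemize}
Together these give $vwV'^2\subseteq L_1L_2L_3V'$. Hence $V'$ has a conductor of type $(O(t),2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $C\subseteq\PP^{e+1}$ be a general curve section of $Y$. It is integral, nondegenerate and quadratically isolated, with $\deg C=\deg Y$ and $\beta_{p,1}(C)\geq\beta_{p,1}(Y)$. Apply Proposition~\ref{prop:main} with $N=e+2$ and $t=j+2$, and then Proposition~\ref{prop:degree}. Since $\log(j+2)\geq\log3>1$, factors $2^{O(j)}$ are absorbed into $(\log(j+2))^{O(j)}$.
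\end{proof}

We can now fix $\gamma$. Choose it so that, for every $j\geq1$, the first bound of Theorem~\ref{thmB} with parameter $j+2$ is at most $\varphi(j)e$. The passage from $X$ to a component of its quadric base locus in the next proof follows \cite{HKL}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $Y$ be an irreducible component of the zero set of $(I_X)_2$ that contains $X$. Then $(I_Y)_2=(I_X)_2$. So $Y$ is quadratically isolated and has the same quadratic strand as $X$. Put $c=e-k$ and $e_Y=\codim Y$.

Suppose that $e_Y=e-i$ with $0\leq i<k$. B\'ezout's theorem gives $\deg Y\leq2^{e-i}$, so $Q_{k,m}$ forces $\deg Y>\varphi(k-i)e_Y$. Theorem~\ref{thmB} with $j=k-i+2$ then gives
\begin{equation}\label{eq:low}
\beta_{p,1}(X)\leq p\binom{c-1}{p+1}\qquad\text{for all }p.
\end{equation}
If $e_Y<c$, then $\beta_{p,1}(X)\leq p\binom{e_Y+1}{p+1}$. This is Theorem~\ref{thm:first} with $m=0$, and it is trivial for $e_Y\leq1$. In particular \eqref{eq:low} also holds when $e_Y\leq c-2$. Since $B_{c,m}(p)\geq p\binom c{p+1}$, the bounds are proved whenever $e_Y\neq c$.

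If $e_Y=c$, then $A_{k,m}$ gives $\deg Y\geq c+1+m$. For $c\geq2$ the bounds follow from Theorem~\ref{thm:first}. For $c=1$ the variety $Y$ is a quadric and $m=0$, so they hold with equality.

Now let $(c,m)\neq(1,1)$, and suppose that equality holds for all $p$. Then
\[
\beta_{1,1}(X)=\binom c2+c-m>\binom{c-1}2,
\]
so \eqref{eq:low} fails and $e_Y\in\{c-1,c\}$. If $e_Y=c-1$, then $m=c\geq2$ and $\beta_{p,1}(Y)=p\binom c{p+1}$ for all $p$. So $Y$ is a $\VMD^{n+k+1}$. If $e_Y=c$, the equality statement of Theorem~\ref{thm:first} gives (i)--(iv), the case $c=1$ being clear. Conversely, each variety listed in (i)--(iv) has quadratic strand $B_{c,m}$. If it contains $X$, then $\beta_{p,1}(X)\geq B_{c,m}(p)$ for all $p$.
\end{proof}

For $p\leq(e-k)/(k+4)$ or $p\geq e/2$, the second bound of Theorem~\ref{thmB} applies in \eqref{eq:low}. For these $p$ one may therefore replace $\varphi(k-i)$ by $2^{O(k-i)}$, as recorded in Table~\ref{tab}.

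\begin{proof}[Proof of Theorem~\ref{thmC}]
The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(1) are clear. If (1) fails, the later terms of the strand vanish as well. So assume (1), put $p=e-k-1$, and take $Y$ as in the previous proof.

Let $C$ be a general curve section of $Y$, so that $N=e_Y+2$. By Lemma~\ref{lem:proj}, the projection of $C$ from $p-1$ general points lies on a quadric. By Lemma~\ref{lem:coord}, $V^2=UV$ for some $U$ with $\dim U\leq N-p$. This is a conductor of type $(s,0)$ with $s=e_Y-p+1$. Proposition~\ref{prop:degree} gives
\[
\deg Y\leq(e_Y+3)\binom{4s}s\leq10^s(e_Y+3).
\]
If $e_Y=e-i$ with $i<k$, then $s=k-i+2$, contrary to the hypothesis. Hence $e_Y\leq p+1$, and Theorem~\ref{thm:Kp1} gives $e_Y\geq p$.

If $e_Y=p$, that theorem shows that $Y$ is a $\VMD^{n+k+1}$. If $e_Y=p+1$, then $\deg Y\geq e_Y+3$ by $A_{k,2}$, so $Y$ lies on a $\VMD^{n+k+1}$. In both cases $\beta_{p,1}(Y)=p$ and the later terms vanish.
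\end{proof}

\section{Varieties near the thresholds}\label{sec:ex}

Intersections of varieties of small degree with general quadrics, of the kind considered in \cite{EGH}, limit any further improvement.

\begin{example}\label{ex}
Let $1\leq k\leq e-1$, $c=e-k$ and $0\leq m\leq c-1$. Take a smooth linearly normal curve of genus $m$ and degree $c+1+m$ in $\PP^{c+1}$. Its degree is at least $2m+2$, so it is ACM and its ideal is generated by $\binom{c+1}2-m$ quadrics \cite{Gr}. Let $Z$ be the cone of dimension $n+k$ over this curve, and let $X$ be the intersection of $Z$ with $k$ general quadrics. Then $X$ is a nondegenerate variety of codimension $e$ cut out by quadrics, and
\[
\deg X=2^k(c+1+m),\qquad\beta_{1,1}(X)=B_{c,m}(1)+k.
\]
By B\'ezout's theorem, every $(n+i)$-fold containing $X$ has degree at least $2^{k-i}(c+1+m)$. In particular $X$ satisfies $A_{k,m}$. So Theorem~\ref{thmA} becomes false if the threshold for $(n+i)$-folds is lowered below $2^{k-i}(e-k+m+1)$ for all $i<k$.

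When $m=0$ we also have $\beta_{p,1}(X)\geq p\binom{c+1}{p+1}>p\binom c{p+1}$ for all $1\leq p\leq c$. Hence, for $2\leq j\leq e$ and each $p\leq e+1-j$, the degree bound in Theorem~\ref{thmB} cannot be smaller than $2^{j-1}(e-j+2)$.
\end{example}

The logarithm in Theorem~\ref{thmB} comes only from the length of the filtration in Lemma~\ref{lem:filtration}. We have not been able to remove it.

\begin{question}
Does the bound $\deg Y\leq2^{O(j)}e$ of Theorem~\ref{thmB} also hold for $e/(j+2)<p<e/2$?
\end{question}

\end{document}
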